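\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\cI}{\mathcal I}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Local demands and Reed's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local fractional Reed conjecture of Kelly and Postle asserts that every graph has a random independent set containing each vertex $v$ with probability at least $2/(d(v)+\omega(v)+1)$, where $\omega(v)$ is the order of a largest clique through $v$.
We prove that, for an absolute constant $\delta>0$ and in every graph, these demands can be met with no error term, simultaneously at all vertices with $\omega(v)\le\delta d(v)$.
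This extends the known range of the conjecture from cliques bounded by a small power of the degree to cliques of linear size.
We also obtain versions for weighted degrees, and determine up to a constant factor how small the cliques must be for the constant $2$ to be improvable.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. For a vertex $v$ of $G=(V,E)$, we denote the open and closed neighborhoods by $N(v)$ and $N[v]$, the degree by $d(v)$, and the order of a largest clique containing $v$ by $\omega(v)$. For $S\subseteq V$, put $N[S]=\bigcup_{v\in S}N[v]$. If $\mu$ is a distribution on the family $\cI(G)$ of independent sets, then $\mu(v)$ is the probability that a set drawn from $\mu$ contains $v$.

Reed~\cite{Reed} conjectured that $\chi\le\lceil(\Delta+\omega+1)/2\rceil$ for every graph. The corresponding bound $\alpha\ge2|V|/(\Delta+\omega+1)$ is a theorem of Fajtlowicz~\cite{Faj}. The fractional relaxation also holds, even in McDiarmid's form $\chi_f\le\max_v(d(v)+\omega(v)+1)/2$; see~\cite[Ch.~21]{MR}. These results give every vertex the guarantee appropriate to the worst one. Kelly and Postle~\cite{KP} introduced fractional coloring with \emph{local demands}, in which each vertex has its own guarantee, and proposed the following.

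\begin{conjecture}[Kelly and Postle]
Every graph $G$ has a distribution $\mu$ on $\cI(G)$ with $\mu(v)\ge2/(d(v)+\omega(v)+1)$ for all $v$.
\end{conjecture}

They proved it for perfect graphs, and for graphs in which $\omega(v)\le d(v)^{\eps}$ for all $v$, where $\eps$ is a small constant. Summing the conjecture over $v$ gives a bound on $\alpha$ conjectured by Brause, Randerath, Rautenbach and Schiermeyer~\cite{BRRS}. We understand that this unweighted consequence was recently proved by Abiad, Kumar and Pragada~\cite{AKP}; we do not use it.

Two companion conjectures from~\cite{KP} are now theorems. Martinsson and Steiner~\cite{MS} proved the local Shearer bound by an induction on weighted graphs, which Davies~\cite{Davies} extended to locally sparse graphs. Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS}, building on~\cite{OAI}, obtained marginals of order $\log d(v)/(r\,d(v))$ in $K_r$-free graphs. This reaches Reed's bound only when $r$ is at most logarithmic in the degree.

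\subsection{Reed's bound with local demands}

Our main result allows cliques of linear size.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that every graph $G$ has a distribution $\mu$ on $\cI(G)$ with
\[
 \mu(v)\ge\frac{2}{\max\{d(v)+\omega(v)+1,\ \omega(v)/\delta\}}\qquad\text{for all }v\in V.
\]
In particular, the conjecture holds for every graph in which $\omega(v)\le\delta d(v)$ for all $v$.
\end{theorem}

We do not settle the whole conjecture: the constant $\delta$ is very small, and vertices in larger cliques receive their conjectured demand only up to a constant factor.

The constant $2$ is best possible in the range we cover. By Kim's theorem~\cite{Kim}, there are $n$-vertex graphs $F_n$ with $\alpha=2$ and $\omega=O(\sqrt{n\log n})$. All their degrees are $(1-o(1))n$, so the conjectured demands sum to $2-o(1)$.

\subsection{Weighted degrees}

For positive vertex weights $w$, let $d_w(v)=w(N(v))/w(v)$, as in~\cite{MS,Davies}. The leading term of Theorem~\ref{thm:main} persists in this setting.

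\begin{theorem}\label{thm:weighted}
There is a constant $C$ such that, for every graph $G$, all positive weights $w$ and all $0<\eps<1$, some distribution $\mu$ on $\cI(G)$ satisfies
\[
 \mu(v)\ge\frac{2-\eps}{\max\{d_w(v)+1,\ C\omega(v)/\eps^2\}}\qquad\text{for all }v\in V.
\]
\end{theorem}

Theorem~\ref{thm:main} itself is false for weighted degrees. Join $F_n$ completely to a clique $Q$ with $\omega(F_n)\ll|Q|\ll n$. For a fixed $t<\delta$, spread weight $t$ evenly over $Q$ and weight $1-t$ evenly over $F_n$. The demands then total $2t/(1+t)-o(1)$ on $Q$ and $2(1-t)-o(1)$ on $F_n$. This contradicts $2|I\cap Q|+|I\setminus Q|\le2$, which holds for every independent set $I$.

Below the Ramsey threshold, the constant $2$ can be beaten.

\begin{theorem}\label{thm:ramsey}
There are constants $c,C>0$ such that, for every graph $G$ and all positive weights $w$, some distribution $\mu$ on $\cI(G)$ satisfies
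\[
 \mu(v)\ge\frac{2+c}{\max\{d_w(v)+1,\ C\,R(3,\omega(v)+1)\}}\qquad\text{for all }v\in V.
\]
\end{theorem}

Since $R(3,k)=O(k^2/\log k)$~\cite{AKS}, this gives marginal $(2+c)/(d(v)+1)$ whenever $\omega(v)$ is at most a small multiple of $\sqrt{d(v)\log d(v)}$. The graphs $F_n$ show that this threshold has the correct order.

\subsection{Applications}

Theorem~\ref{thm:main} gives an independent set of weight at least $\sum_v2c_v/(d(v)+\omega(v)+1)$ for any nonnegative weights $c_v$, where the sum is over the vertices with $\omega(v)\le\delta d(v)$.

If $G$ has spectral radius $\lambda\ge1$, then Perron vectors of its components give $d_w\le\lambda$, as in~\cite{MS}. Taking $\eps^2=\min\{1/4,C\omega/(\lambda+1)\}$ in Theorem~\ref{thm:weighted} yields
\[
 \chi_f(G)\le\lambda/2+O\bigl(\sqrt{\lambda\omega}\bigr).
\]
When $\omega=o(\lambda)$, this halves the fractional form of Wilf's bound $\chi\le\lambda+1$.

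\subsection{Organization}

Section~\ref{sec:induction} proves a general proposition, from which Theorems~\ref{thm:weighted} and~\ref{thm:ramsey} follow quickly. Section~\ref{sec:exact} combines it with a random experiment to prove Theorem~\ref{thm:main}. Two elementary lemmas are proved in Appendix~\ref{app}.

\section{A weighted induction}\label{sec:induction}

\subsection{Proof overview}

When cliques are light, the only obstruction to exceeding the constant $2$ is a heavy set with no independent triple. The following proposition makes this precise.

\begin{proposition}\label{prop:main}
There is a constant $c_0>0$ with the following property. Let $0<\eps<1$ and $\eps'=c_0\eps^2$. Let the vertices of a graph $H$ be partitioned into $V_+,V_-,V_0$, and set $\kappa_v=2+\eps'$, $2-\eps$, $0.99$ on these parts respectively. Suppose that $x\colon V(H)\to[0,\infty)$ satisfies
\begin{enumerate}[(i)]
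\item $x(Q)\le\eps'$ for every clique $Q\subseteq V_+\cup V_-$;
\item $x(T)\le1-\eps$ for every $T\subseteq V_+$ with $\alpha(H[T])\le2$.
\end{enumerate}
Let $r_{vu}>0$, defined for $u\in N[v]$, satisfy $r_{vu}r_{uv}\ge1$. Then some distribution $\mu$ on $\cI(H)$ has
\[
 \mu(v)\ge q_v:=\kappa_vx_v\Bigl(2-\sum_{u\in N[v]}r_{vu}x_u\Bigr)\qquad\text{for all }v.
\]
\end{proposition}

We maximize a potential, select at most three vertices, reweight, and apply induction. Induction over all weightings is due to Martinsson and Steiner~\cite{MS}. Our potential is a Motzkin--Straus form~\cite{MoS} with an entropy term like that of Davies~\cite[Sec.~3]{Davies}. Maximality of such potentials is used to control triangles in~\cite{OAI} and, with objective weights, in~\cite{DDMNS}. Here we use it to obtain a positive semidefinite form, and then to locate a nearly complete, nearly isolated set.

\begin{proof}[Proofs of Theorems~\ref{thm:weighted} and~\ref{thm:ramsey}]
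Let $D_v$ be the denominator in the theorem, and take $x_v=1/D_v$ and $r_{vu}=w(u)D_u/(w(v)D_v)$. Then $\sum_ur_{vu}x_u\le1$, and (i) holds for large $C$. For Theorem~\ref{thm:weighted}, take $V_-=V$.

For Theorem~\ref{thm:ramsey}, take $V_+=V$ and $\eps=1/2$. If $\alpha(G[T])\le2$ and $v\in T$ minimizes $\omega(v)$, then $|T\cap N[v]|<R(3,\omega(v)+1)$ and $T\setminus N[v]$ is a clique. Hence $x(T)\le2/C$, which gives (ii).
\end{proof}

\subsection{General proof structure}

Let $\gamma$ be a sufficiently small absolute constant, and put
\[
 \xi=\gamma^4,\qquad \nu=\gamma2^{-1/\xi^2},\qquad \tau=\xi^2\nu,\qquad \zeta=e^{1/\tau}\eps'.
\]
We choose $c_0$ last, in particular so that $\zeta\le\tau$.

We may delete the vertices with $x_v=0$. By linear programming duality and continuity, it suffices to find, for each positive vector $c$, an independent set $I$ with $c(I)\ge\sum_vc_vq_v$. Put $s_v=\sqrt{\kappa_vc_v}$ and $b_v=s_vx_v$. Let $\varphi(t)=t\log t-t+1$ for $t\ge1$ and $\varphi(t)=0$ for $t\le1$. For $y\ge0$, define
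\[
 \Phi(y)=2\sum_vs_v\bigl(y_v-\tau b_v\varphi(y_v/b_v)\bigr)-\sum_v\sum_{u\in N[v]}y_uy_v.
\]
As $2s_us_v\le r_{vu}s_v^2+r_{uv}s_u^2$, we have $\Phi(b)\ge\sum_vc_vq_v$. We show by induction on $|V(H)|$ that some independent set has $c(I)\ge\max\Phi$. The hypotheses are hereditary, and the empty graph is trivial.

A maximizer $y$ exists because of the terms $-y_v^2$. If it has a zero coordinate, we delete that vertex and use induction, so assume $y>0$. By homogeneity, assume also that $\max_vs_v=1$. Stationarity gives
\begin{equation}\label{eq:stat}
 y(N[v])=s_v\bigl(1-\tau\log^+(y_v/b_v)\bigr)\le s_v\le1.
\end{equation}
In particular $y_v\le e^{1/\tau}x_v$, so every clique $Q\subseteq V_+\cup V_-$ has $y(Q)\le\zeta$.

We identify sets with their indicator functions, and call $y(g)=\sum_vy_vg_v$ the \emph{mass} of a function $g$. Define
\[
 B(g,h)=\sum_v\sum_{u\in N[v]}y_uy_vg_uh_v,\qquad
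 \langle g,h\rangle=B(g,h)+2\tau y(gh).
\]
Since $\varphi''(t)\le1/t$ for $t\ne1$, we have
\[
 \varphi(t')-\varphi(t)-\varphi'(t)(t'-t)\le t'\log(t'/t)-t'+t\le(t'-t)^2/t.
\]
Expanding about the stationary point $y$ therefore gives
\begin{equation}\label{eq:perturb}
 0\le\Phi(y)-\Phi(y\cdot(1-g))\le\langle g,g\rangle\qquad\text{whenever }g\le1.
\end{equation}
By scaling $g$, the form $\langle\cdot,\cdot\rangle$ is positive semidefinite. Let $\|\cdot\|$ be its seminorm, which is monotone on nonnegative functions.

For a set $R$, the same expansion gives the identity
\begin{equation}\label{eq:exact}
 \Phi(y)-\Phi(y\cdot(1-R))=B(R,R)+2\sum_{v\in R}y_v\pi_v,
 \qquad \pi_v=\tau s_v(1-b_v/y_v)_+\le\tau.
\end{equation}
From \eqref{eq:stat} and $-\log(1-a)\ge a+a^2/2$, we also get
\begin{equation}\label{eq:slack}
 s_v\ge y(N[v])+\pi_v+\pi_v^2.
\end{equation}

For an independent set $S$, let $L(S)$ be the infimum of $\Phi(y)-\Phi(y')$ over all $y'\ge0$ vanishing on $N[S]$. If some nonempty $S$ has $L(S)\le c(S)$, then induction on $H-N[S]$ finishes the proof. So assume, for a contradiction, that
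\begin{equation}\label{eq:stuck}
 L(S)>c(S)\ge\frac1{2+\eps'}\sum_{v\in S}s_v^2\qquad\text{for all nonempty }S\in\cI(H).
\end{equation}

\begin{lemma}\label{lem:structure}
Under \eqref{eq:stuck}, there is a set $X\subseteq V_+\cup V_-$ of mass $m\in[0.009,3]$ such that
\begin{enumerate}[(a)]
\item $\alpha(H[X])=2$;
\item $y(N[v]\cap X)\le0.43m$ for every $v\notin X$;
\item $y(N[v]\setminus X)\le m/100$ for every $v\in X$ with a nonneighbor in $X$.
\end{enumerate}
\end{lemma}

We finish the induction first, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $u\in X$, put $a_u=y(N[u]\setminus X)$. Let $\iota_u=\eps m/10$ if $u\in V_-$ and $\iota_u=0$ otherwise, and set
\[
 e_u=\pi_u+a_u/20+\iota_u.
\]
Choose an independent pair $S\subseteq X$ maximizing $e=\min_{u\in S}e_u$, and let $X'=\{u\in X:e_u\le e\}$. Then $X\setminus X'$ is a clique, so its mass is at most $\zeta$. With $a=\sum_{u\in S}a_u\le m/50$, identity \eqref{eq:exact} for $R=N[S]$ gives
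\[
 L(S)\le m^2+0.86ma+a^2+2(me+\zeta+\tau a)\le m^2+0.89ma+2me+2\zeta.
\]

By (a), the nonneighbors in $X$ of any $u\in X$ form a clique, so $y(N[u])\ge m-\zeta+a_u$. Thus \eqref{eq:slack} gives
\[
 \sqrt{2c_u}=s_u\sqrt{2/\kappa_u}\ge m+a_u+\pi_u+\pi_u^2+2\iota_u-2\zeta.
\]
Using $c_u\ge m^2/2+m(\sqrt{2c_u}-m)$ and $e\le e_u$ for $u\in S$, we obtain
\[
 0>c(S)-L(S)\ge m\sum_{u\in S}\bigl(\pi_u^2+a_u/20+\iota_u\bigr)-14\zeta\ge me^2-14\zeta.
\]
Hence $e=O(\sqrt{c_0}\,\eps)$, where implicit constants in this proof depend only on $\tau$.

For small $c_0$, it follows that $X'\subseteq V_+$. Every $u\in X'$ has $b_u\ge(1-O(e))y_u$ and, by \eqref{eq:stat}, $s_u\le m+O(e)$. Therefore
\[
 x(X')=\sum_{u\in X'}b_u/s_u\ge1-O(e+\zeta)>1-\eps,
\]
contradicting (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}

Here $o(1)$ denotes a quantity tending to $0$ as $\gamma\to0$, uniformly in all other data. By \eqref{eq:stat}, every $g$ with values in $[0,1]$ satisfies
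\begin{equation}\label{eq:norm}
 \|g\|^2\le\min\{y(g)^2,y(g)\}+2\tau y(g).
\end{equation}
If $v\in V_0$, then $\|N[v]\|^2\ge L(\{v\})>y(N[v])^2/0.99$, so $y(N[v])\le200\tau$. Consequently every clique of $H$ has mass less than $\nu/2$.

\subsubsection*{An extremal set}
The convex function $1.42\|g\|-y(g)$ attains its maximum $\Theta$ over $[0,1]^{V(H)}$ at a set $X$. Put $m=y(X)$. Taking $g=N[v]$ with $s_v=1$ shows that $\Theta>0.004$. By \eqref{eq:norm},
\[
 \Theta\le0.42m+o(1)\qquad\text{and}\qquad 0.009\le m\le3.
\]
For a nonzero function $Z\ge0$, write $\hat Z=Z/y(Z)$, and let $t=\|X\|/1.42=(m+\Theta)/2.0164$. First-order optimality of $X$ gives
\begin{equation}\label{eq:threshold}
 \langle X,\hat Z\rangle\ge t\quad\text{if }Z\le X,\qquad
 \langle X,\hat Z\rangle\le t\quad\text{if }Z\le1-X.
\end{equation}
Let $U=X\cup\{v:y(N[v]\cap X)\ge\gamma\}$, so that $y(U)\le4/\gamma$.

\subsubsection*{Uniform cells}
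We use a fractional version of the decomposition into regular subsets (cf.~\cite{CF}). Call a function $Z$ with values in $[0,1]$ \emph{uniform} if $B(\hat Zh,\hat Zh)\le\xi^2$ whenever $|h|\le1$ and $y(Zh)=0$. If $h$ violates this, then both functions $Z(1\pm h)/2$ have half the mass of $Z$, and for one of them the density $B(\hat Z,\hat Z)$ increases by more than $\xi^2$. Densities lie in $[0,1]$. So every $[0,1]$-valued function of mass at least $\gamma$ dominates a uniform function of mass at least $\nu$.

Repeating this, write each of $X$ and $U\setminus X$ as a sum of uniform functions of mass at least $\nu$ and a remainder of mass less than $\gamma$. We call these uniform functions the \emph{inner} and \emph{outer cells}, respectively. For a cell $Z$ and $h$ as above,
\begin{equation}\label{eq:uniform}
 \|\hat Zh\|^2\le3\xi^2,\qquad\|\hat Z\|^2\le1+2\xi^2.
\end{equation}

Put $\rho(Z,Y)=B(\hat Z,\hat Y)$ and $\rho(v,Y)=y(\hat Y\cdot N[v])$. Draw $v$ with probability $y_v\hat Z_v$. Let $2h$ be the sign of $\rho(v,Y)-\rho(Z,Y)$ minus the mean of that sign. Cauchy--Schwarz gives
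\[
 \EE|\rho(v,Y)-\rho(Z,Y)|=2B(\hat Zh,\hat Y)\le2\|\hat Zh\|\|\hat Y\|+4\xi^2\le4\xi.
\]
So with probability at least $1/2$,
\[
 \sum_Yy(Y)\,|\rho(v,Y)-\rho(Z,Y)|\le\gamma^2/2,
\]
where the sum is over all cells. We then call $v$ \emph{typical} for $Z$. For a typical $v$, the cells on which the deviation exceeds $\gamma/2$ have total mass at most $\gamma$; call them \emph{exceptional}. The typical vertices have mass at least $\nu/2$, so two of them are nonadjacent.

Uniformity lets us replace deleted mass by surviving mass from the same cell. Let $S$ be independent, let $R=N[S]$, and let $\mathcal Y$ be a family of cells with $p_Y:=y(\hat YR)\le1-\gamma/2$. The function
\[
 g=R\Bigl(1-\sum_{Y\in\mathcal Y}Y\Bigr)+\sum_{Y\in\mathcal Y}Y\Bigl(R-\frac{p_Y}{1-p_Y}(1-R)\Bigr)
\]
equals $1$ on $R$ and is nonpositive elsewhere. Each term of the last sum has mass zero, and so has seminorm at most $4\xi y(Y)/\gamma$ by \eqref{eq:uniform}. Hence \eqref{eq:perturb} gives
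\begin{equation}\label{eq:cancel}
 \sqrt{L(S)}\le\Bigl\|R\Bigl(1-\sum_{Y\in\mathcal Y}Y\Bigr)\Bigr\|+\gamma.
\end{equation}

\subsubsection*{The set $X$ is nearly complete}
Call two cells $Y,Z$, possibly equal, \emph{close} if $\rho(Z,Y)>1-\gamma$. In that case $\|\hat Y-\hat Z\|^2\le3\gamma$. Let $r(Z)$ be the sum of $y(Y)\rho(Z,Y)$ over the cells $Y$ not close to $Z$. Apply \eqref{eq:cancel} to one vertex $v$ typical for $Z$, with $\mathcal Y$ the nonexceptional cells not close to $Z$. By \eqref{eq:stuck} and the definition of $\Theta$,
\[
 s_v\le1.42\sqrt{L(\{v\})}\le\Theta+y(N[v])-r(Z)+o(1).
\]
Thus $r(Z)\le\Theta+o(1)$ for every cell $Z$.

Put $\vartheta=\Theta/m\le0.42+o(1)$. By \eqref{eq:threshold}, the inner cells close to a given inner cell have total mass at least
\begin{equation}\label{eq:close}
 \Bigl(\frac{1+\vartheta}{2.0164}-\vartheta-o(1)\Bigr)m\ge0.28m.
\end{equation}
Consider the closeness graph on the inner cells. No four cells have disjoint neighborhoods, so its components have diameter at most $8$. Within a component, therefore, $\|\hat Y-\hat Z\|=o(1)$ and $\rho(Y,Z)=1-o(1)$. Testing the definition of $\Theta$ on the sum of the cells of a component gives $\vartheta\ge0.42\cdot0.28-o(1)\ge0.117$. By \eqref{eq:close}, every component then has mass at least $(1/2-\vartheta)m$.

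Suppose there are at least two components. We claim that
\begin{equation}\label{eq:two}
 \|X\|^2/m^2\le1/2+\vartheta+o(1).
\end{equation}
If all components have mass at most $m/2$, this follows from $r(Z)\le\Theta+o(1)$. Otherwise the largest has mass $(1-z)m$ with $1/2-\vartheta\le z\le1/2$. Counting the edges that leave it from the other side bounds $\|X\|^2/m^2$ by $(1-z)^2+z^2+2z\vartheta+o(1)$. This polynomial is convex in $z$ and equals $1/2+\vartheta$ at both endpoints, which proves \eqref{eq:two}.

However, $\|X\|^2/m^2=(1+\vartheta)^2/2.0164$. So \eqref{eq:two} says that $\vartheta^2\le0.0082+0.0164\vartheta+o(1)$, which fails for $\vartheta\ge0.117$. Hence there is just one component, and
\begin{equation}\label{eq:complete}
 B(X,X)=m^2-o(1),\qquad\|X-m\hat Z\|=o(1)\quad\text{for every inner cell }Z.
\end{equation}

Define $\beta>0$ by $\beta^4=m^2-B(X,X)+2\tau m$, so that $\beta=o(1)$. Let $v$ be any vertex with $\theta:=y(N[v]\cap X)/m\le1-\beta$. The function equal to $1$ on $X\cap N[v]$, to $-\theta/(1-\theta)$ on $X\setminus N[v]$, and to $0$ elsewhere has mass zero. It therefore has seminorm at most $\beta$. Adding it to $N[v]\setminus X$ and arguing as before gives
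\[
 s_v\le\Theta+y(N[v])-\theta m+o(1),
\]
so $\theta\le0.43$. Now apply \eqref{eq:threshold} to single vertices, noting that $0.49m\le t\le0.71m$. We conclude that (b) holds, and that $y(N[v]\cap X)=m-o(1)$ for every $v\in X$. In particular $X\cap V_0=\emptyset$.

\subsubsection*{The set $X$ is nearly isolated}
We make the following claim. Let $v,v'\in X$ be nonadjacent, let $U'\supseteq X$, and suppose that
\begin{equation}\label{eq:clean}
 L(S)\le m^2+\|N[S]\setminus U'\|^2+o(1)\qquad\text{for all }\emptyset\ne S\subseteq\{v,v'\}.
\end{equation}
Then $s_v$ and $s_{v'}$ are $m+o(1)$, and so both vertices have neighborhoods of mass $o(1)$ outside $X$.

To see this, let $N[v]\setminus U'$ and $N[v']\setminus U'$ have masses $am$ and $a'm$. Then $s_v\ge(1+a)m-o(1)$, and similarly for $v'$. Every set $P$ satisfies
\[
 \|P\|\le\min\bigl\{y(P),\ (y(P)+0.42m)/\sqrt2\bigr\}+o(1).
\]
For $S=\{v\}$, \eqref{eq:stuck} gives $(1+a)^2\le2+(a+0.42)^2+o(1)$. So $a\le1.02$, and likewise $a'\le1.02$. For $S=\{v,v'\}$ and $j=(a+a')/2$, it gives
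\[
 (1+j)^2-o(1)\le\frac{s_v^2+s_{v'}^2}{2m^2}\le1+\min\{4j^2,\ (2j+0.42)^2/2\}+o(1).
\]
The second term of the minimum excludes $1/2\le j\le1.02$, since $1.16j-j^2-0.0882\ge0.05$ there. The first term then forces $j=o(1)$, and the claim follows.

We apply the claim twice. First let $v,v'$ be nonadjacent and typical for an inner cell $Z$. By (b) and \eqref{eq:complete}, every outer cell $Y$ has $\rho(Z,Y)\le0.43+o(1)$. So $N[\{v,v'\}]$ covers at most $0.9$ of each outer cell that is exceptional for neither vertex. Apply \eqref{eq:cancel} to these cells, and note that $B(X,N[S]\setminus U)\le2\gamma$. This gives \eqref{eq:clean} with $U'=U$. By the claim and typicality, $\sum_{Y\text{ outer}}y(Y)\rho(Z,Y)=o(1)$. As $Z$ was arbitrary, $B(X,U\setminus X)=o(1)$.

It follows that \emph{every} nonadjacent pair in $X$ satisfies \eqref{eq:clean} with $U'=X$, by taking $g=N[S]$ in \eqref{eq:perturb}. The claim now gives (c). Finally, an independent triple $S\subseteq X$ would have $L(S)\le m^2+o(1)$ and $c(S)\ge3m^2/2-o(1)$, contrary to \eqref{eq:stuck}. This proves (a). \qed

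\section{Exact demands}\label{sec:exact}

\subsection{Proof overview}

To prove Theorem~\ref{thm:main}, we must handle the sets excluded by hypothesis (ii), which we call cores. We first sample small independent sets in the cores. We then reweight the rest of the graph by inverse survival probabilities, in the manner of Johansson (see~\cite{MR}), and apply Proposition~\ref{prop:main}.

A vertex adjacent to much of a core cannot wait for the core's choice, so it gets priority. To limit the damage, part of its demand is served together with some nonneighbors. Separating dense sets and pairing nonadjacent vertices goes back to Reed~\cite{Reed}. Extra care is needed because a nonadjacent pair can cover a core of which each vertex sees only half, as in the complement of the Bollob\'as--Erd\H os graph~\cite{BE}.

Fix $K=10^4$, a sufficiently small constant $\eta$, and $\eps=\eta^7$. Then fix a sufficiently small $\delta$. Implicit constants in this section do not depend on $\eta$ or $\delta$. Put
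\[
 D_v=\max\{d(v)+\omega(v)+1,\ \omega(v)/\delta\},\qquad f_v=2/D_v.
\]
Every clique $Q$ satisfies $\sum_{v\in Q}1/D_v\le\delta$.

\subsection{Cores and items}

Call a nonempty set $T$ \emph{tight} if $\alpha(G[T])\le2$ and $D_v\le(1+\eta^3)|T|$ for all $v\in T$. Fix a maximal family of pairwise disjoint tight sets, and call them \emph{cores}. When a core $T$ is understood, $n$ denotes $|T|$. For any vertex $u$, put
\[
 \theta_T(u)=|N[u]\cap T|/n,\qquad t_T(u)=D_u/n.
\]
The nonneighbors in $T$ of a vertex $v\in T$ form a clique, so there are at most $2\delta n$ of them. Thus $v$ has at most $2\eta^3n$ neighbors outside $T$, and
\begin{equation}\label{eq:few}
 \text{at most $10\eta^3n$ vertices $u\notin T$ have $\theta_T(u)\ge0.2$; each has $f_u\le10/n$.}
\end{equation}
We say that $u$ is
\begin{itemize}
\item a \emph{member} of $T$ if $\theta_T(u)\ge1-\eta^2$ and $t_T(u)\le1+\eta$;
\item \emph{full} for $T$ if $\theta_T(u)\ge1-\eta^2$ and $1+\eta<t_T(u)\le K$;
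\item \emph{partial} for $T$ if $0.45\le\theta_T(u)<1-\eta^2$ and $t_T(u)\le K$.
\end{itemize}
Every vertex of $T$ is a member, and a few vertices outside $T$ may be members too. A member $u$ has $|N[u]\setminus T|\le2\eta n$, so $\theta_{T'}(u)\le3\eta\,t_{T'}(u)$ for every other core $T'$. Hence $u$ has none of the three types for $T'$. A vertex that is a member of no core is \emph{free}.

For a free vertex $u$, let $\phi_{uT}=\min\{1,(2.01-t_T(u))_+\}$ if $u$ is full for $T$, and $\phi_{uT}=0$ otherwise. Put
\[
 \phi_u=\sum_T\phi_{uT},\qquad
 \psi_u=\min\Bigl\{1-\phi_u,\ \max_T\bigl(1+\phi_u/2-0.49\,t_T(u)\bigr)_+\Bigr\}.
\]
The maximum is over the cores for which $u$ is partial, and is $0$ if there are none. Call $u$ \emph{special} if $\phi_u+\psi_u>0$. Let $\sigma_uD_u$ be the number of neighbors of $u$ that are members of some core.

\begin{lemma}\label{lem:numeric}
Every free vertex $u$ has $\phi_u\le1$, and $\phi_u\theta_T(u)/t_T(u)\le0.18$ for every core $T$ with $\phi_{uT}=0$. If $u$ is special, then $\sigma_u\ge0.2$ and $(1-\sigma_u)(1+\psi_u+3\phi_u)\le0.93$.
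\end{lemma}

The proof is in Appendix~\ref{app}. We now build a list of \emph{items}. An item is an independent set $\beta$ with a demand $p_\beta>0$, and it is labeled \emph{soft} or \emph{hard}.

\emph{Step 1.} For each core $T$, give each member $v$ the residual $g_v=f_v$, and each full vertex $u$ the residual $g_u=\phi_{uT}f_u$. Suppose the vertices of positive residual contain an independent triple of members, or an independent pair that includes a full vertex. Make that set a hard item, with demand equal to its least residual, and subtract this demand from its residuals. Repeat for as long as possible. Let $B_T$ be the set of vertices whose residual remains positive.

\emph{Step 2.} Let $\phi'_uf_u\le\phi_uf_u$ be the total demand of the pairs containing a free vertex $u$. Add a hard item $\{u\}$ of demand $\psi_uf_u$ and a soft item $\{u\}$ of demand $(1-\psi_u-\phi'_u)f_u$. Omit items of demand zero.

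For each item, put $D_\beta=\max_{u\in\beta}D_u$. All its vertices have $D_u\ge D_\beta/2.1$. We call $\beta$ \emph{remote} from a core $T$ if $D_\beta>Kn$. Otherwise, $\beta$ \emph{yields} to $T$ if $|N[\beta]\cap T|<0.45n$, and \emph{blocks} $T$ if not. These labels and the value $D_\beta$ are not updated in Step 3.

A triple created at $T$ contains a member outside $T$, since $\alpha(G[T])\le2$. Every other item blocking $T$ contains a free vertex with $\theta_T\ge0.2$. So by \eqref{eq:few},
\begin{equation}\label{eq:blocking}
 \text{the items blocking $T$ have total demand $O(\eta^3)$.}
\end{equation}

\emph{Step 3.} Split the hard items into copies of demand at most $\eta/|V|$, and process the copies in turn. Consider the cores $T$ that a copy $\beta$ blocks and for which, initially, $|N[\beta]\cap T|<(1-\eta^2)n$. From each of them add two \emph{spare} vertices of $T$ to $\beta$, keeping it independent, and subtract $p_\beta$ from their residuals. Use only vertices that have residual at least $1/n$ and have so far been spare for total demand less than $\sqrt\eta/n$.

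This is possible. There are $O(1)$ such cores, each of order $\Theta(D_\beta)$, and each initially offers $\eta^2n$ candidates. By \eqref{eq:blocking}, the two restrictions exclude $O(\eta^{5/2}n)$ candidates, and the earlier spare vertices of $\beta$ exclude $O(\eta^3n)$. Too many remain to form a clique.

Step 3 does not change $B_T$. Each item now has $O(1)$ vertices, all with $D_u=\Theta(D_\beta)$. The items through a free vertex $u$ have total demand $f_u$, and those through a member $v$ have total demand $f_v-g_v$.

\subsection{The random experiment}

Fix a core $T$. Let $\ell$ be the total demand of the soft items $\{u\}$ with $u$ partial for $T$, and let $\ell_v$ be the part coming from neighbors $u$ of $v$. Let $\Omega$ be the total demand of all other items blocking $T$. Thus $\Omega+\ell=O(\eta^3)$.

Call a vertex \emph{far} from $T$ if it is a member of another core or has $t_T>K/3$. Let $e_v\le2\eta n$ be the number of far neighbors of a member $v$. For a set $P$ of one or two members, put
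\[
 \nu_P=\frac{25}{Kn}\sum_{v\in P}e_v=O(\eta),\qquad
 \rho_P=2\nu_P+\begin{cases}(1+\eta^{3/2})\Omega,&P\subseteq T,\\4(\Omega+\ell),&P\not\subseteq T.\end{cases}
\]

\begin{lemma}\label{lem:budget}
There are weights $\lambda_P\ge0$ on the independent sets $P$ of one or two members of $T$ such that
\[
 \sum_{P\ni v}\lambda_P=(1+1.01\ell_v)g_v\quad\text{for every member }v,
 \qquad\text{and}\qquad\sum_P(1+\rho_P)\lambda_P\le1.
\]
\end{lemma}

A \emph{sample} of $T$ equals $P$ with probability $(1+\rho_P)\lambda_P$, and is empty with the remaining probability. It contains any given member with probability at most $(2+O(\eta))/n$. Draw two samples of every core, all independently. An item $\beta$ \emph{survives} if $N[\beta]$ misses both samples of every core to which it yields. Two items $\beta,\beta'$ are \emph{adjacent} if $N[\beta]$ meets $\beta'$.

\begin{lemma}\label{lem:items}
Given the samples, one can choose a random family $\mathbf J$ of pairwise nonadjacent surviving items so that, unconditionally, $\PP(\beta\in\mathbf J)=p_\beta$ for every item. Moreover, let $\mathbf P$ be either sample of a core $T$ to which $\beta$ does not yield. Then $\PP(\beta\in\mathbf J\mid\mathbf P=P)$ is at most $3p_\beta$, and it is at most $(1+O(\eta^2))p_\beta$ if $\beta$ blocks $T$ and $P\subseteq T$.
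\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two samples \emph{conflict} if an edge joins them and they come from distinct cores whose orders are within a factor $K$. A sample is \emph{spoiled} if it is in at least two conflicts. Form a graph on all samples by joining the two samples of each core, and joining conflicting unspoiled samples. This graph is a union of two matchings, so it is bipartite. Fix a bipartition and choose one side by an independent fair coin.

Let $\mathbf I_0$ be the union of the items in $\mathbf J$. Add to it each vertex $v$ of a chosen unspoiled sample, unless $v\in N[\mathbf I_0]$ or $v$ has a neighbor in a sample of a core more than $K$ times larger than its own. The resulting set is independent. Since items through a common vertex are adjacent, it remains only to show that each member $v$ is added with probability at least $g_v$.

Condition on one sample of the core $T$ of $v$ being equal to $P\ni v$ and being chosen. We bound the probability $F$ that $v$ is not added.
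\begin{itemize}
\item The other samples are independent, and the expected number of conflicts is $O(\nu_P)$. So $P$ is spoiled with probability $O(\nu_P^2)\le\nu_P/25$.
\item Much larger cores exclude $v$ with probability at most $5e_v/(Kn)$.
\item Remote items consist of far vertices, and those through a given vertex $u$ have total demand at most $5/(Kn)$. Indeed, either $f_u\le4.2/(Kn)$, or $u$ occurs in them only as a spare vertex from a core larger than $T$, with total demand at most $2\sqrt\eta/n$. So remote items exclude $v$ with probability at most $15e_v/(Kn)$.
\item Blocking items exclude $v$ with probability at most $3(\Omega+\ell_v)$, and at most $(1+O(\eta^2))(\Omega+\ell_v)$ if $P\subseteq T$.
\end{itemize}
Surviving items that yield to $T$ cannot exclude $v$. The first three contributions total at most $\nu_P$, and $F^2=O(\eta^3)(\Omega+\ell_v)+O(\eta)\nu_P$. Hence
\[
 (1-F)^{-1}\le1+F+2F^2\le(1+\rho_P)(1+1.01\ell_v).
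\]
Each of the two samples is chosen with probability $1/2$. So $v$ is added with probability at least $\sum_{P\ni v}\lambda_P/(1+1.01\ell_v)=g_v$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:budget} and~\ref{lem:items}}

The exact clique term enters only through the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:two}
Let $F$ be a graph on $m$ vertices with $\alpha(F)\le2$ and $\omega(F)\le\xi m$, where $\xi\le1/100$. Put $f^F_v=2/(d_F(v)+\omega_F(v)+1)$. If $0\le g\le f^F$, then there are weights $\lambda_P\ge0$ on the nonempty independent sets of $F$ with $\sum_{P\ni v}\lambda_P=g_v$ for all $v$ and
\[
 \sum_P\lambda_P\le1-\Bigl(\frac12-10\xi\Bigr)\sum_v(f^F_v-g_v).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Write $\theta_u=\theta_T(u)$, $t_u=t_T(u)$ and $B=B_T$. Let $p_u$ be the demand of the soft item $\{u\}$ if $u$ is partial for $T$, and $0$ otherwise. Put $\chi(\theta)=\min\{1,2.25\theta^2\}$, so that $\chi(\theta)\le1.5\theta$.

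We first show that every free $u$ with $0.2\le\theta_u<1-\eta^2$ and $t_u\le K$ satisfies
\begin{equation}\label{eq:partial}
 \theta_up_u+\chi(\theta_u)\phi'_uf_u\le0.98\,\theta_u/n.
\end{equation}
If $\theta_u<0.45$ or $\psi_u=1-\phi_u$, the left side is at most $2.25\theta_u^2\phi_uf_u$. This is at most $0.81\theta_u/n$ by Lemma~\ref{lem:numeric}. Otherwise $\psi_u\ge1+\phi_u/2-0.49t_u$, and the left side is at most $\theta_uf_u(1-\psi_u+\phi_u/2)\le0.98\theta_u/n$.

By Step 1, the graph $F=G[B]$ has $\alpha(F)\le2$, and its full vertices are adjacent to all its other vertices. We have $\omega(F)=O(\delta n)$, and $|B\triangle T|=O(\eta^3n)$ by \eqref{eq:few} and \eqref{eq:blocking}. So each $v\in B$ has $f^F_v\ge(2-O(\eta^3))/n$ and
\begin{equation}\label{eq:gain}
 f^F_v-f_v\ge\tfrac12|N(v)\setminus B|\,f_vf^F_v\ge(1-O(\eta^3))\,|N(v)\setminus B|\,f_v/n.
\end{equation}
Since $p_u\le0.98/n$ by \eqref{eq:partial}, the members in $B$ satisfy $(1+1.01\ell_v)g_v\le f^F_v$. Apply Lemma~\ref{lem:two} with these values on the members and with $g_u$ on the full vertices. The full vertices occur only in singletons, which we discard. The remaining weights have the required marginals, and $\sum_P\lambda_P\le1$.

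To bound the total, give each vertex $u$ of $G$ the \emph{credit}
\[
 C_u=\begin{cases}
 (f_u-g_u)/2,&u\in B\text{ is a member},\\
 1/n+g_u/2,&u\in B\text{ is full},\\
 \frac1{2n}\sum_vf_v,&u\notin B,
 \end{cases}
\]
where the last sum is over the members $v\in B\cap N(u)$. If $u\notin B$ and $\theta_u\ge0.2$, then $C_u\ge(1-O(\eta^3))\theta_u/n$. Lemma~\ref{lem:two} and \eqref{eq:gain} give
\[
 1-\sum_P\lambda_P\ge(1-O(\eta^3))\sum_uC_u-1.011\sum_u\theta_up_u.
\]
The sets $P\not\subseteq T$ have total weight $O(\eta^3)$, and $2\sum_P\lambda_P\nu_P\le(102/K)\sum_{u\text{ far}}C_u$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 (1-O(\eta^3))\sum_uC_u\ge\Omega+1.011\sum_u\theta_up_u+\frac1{50}\sum_{u\text{ far}}C_u+O(\eta^{3/2})(\Omega+\ell).
\end{equation}

Charge each term of the two sums on the right to its vertex $u$. Charge the demand $p_\beta$ of each item counted by $\Omega$ by the first rule that applies.
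\begin{itemize}
\item If $\beta$ was created at $T$ in Step 1, divide $p_\beta$ equally among its original vertices.
\item If $\beta$ has spare vertices in $T$, charge $p_\beta/2$ to each of the two.
\item If $\beta$ contains a vertex full for $T$, charge $p_\beta$ to one such vertex.
\item Otherwise $\beta$ comes from a pair $\{u,u'\}$ created at another core, and $\theta_u+\theta_{u'}\ge1-\eta^2$. Charge $\chi(\theta)p_\beta$ to each of $u,u'$ that has $\theta\ge0.2$; such a vertex is free. These charges total at least $p_\beta$: either one value of $\theta$ is at least $2/3$, or both exceed $0.3$ and $2.25(\theta_u^2+\theta_{u'}^2)>1$.
\end{itemize}

Let $\Omega_3$ be the total demand of the triples created at $T$. Let $A$ be the set of vertices with $\theta_u\ge0.2$ that are not members of $T$. Then
\begin{equation}\label{eq:size}
 \Omega+\ell\le\Omega_3+10|A|/n.
\end{equation}
Define the \emph{surplus} of a vertex to be its contribution to the left side of \eqref{eq:goal} minus its charge.

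A member $u$ of $T$, whether or not it lies in $B$, has credit at least $(1-O(\eta^2))(f_u-g_u)/2$. The quantities $f_u-g_u$ sum to at most $3\Omega$. So the members have total surplus at least $\Omega_3/2-O(\eta^2)\Omega$.

A full vertex $u$ that is not far has credit at least $(1-O(\eta^2))/n+g_u/2$. Its charge is at most
\[
 f_u-\frac{\phi_{uT}f_u-g_u}2=\frac{2-\phi_{uT}}{t_un}+\frac{g_u}2\le\frac1{(1+\eta)n}+\frac{g_u}2.
\]
A far vertex in $A$ has $t_u>K/3$, so its charge is at most $C_u/50+2f_u\le C_u/2$. Any other vertex of $A$ is charged at most $0.991\theta_u/n$, by \eqref{eq:partial}. Thus every vertex of $A$ has surplus at least $\eta/(2n)$.

Each remaining vertex is charged at most $C_u/50$. The total surplus is therefore at least $\Omega_3/2+\eta|A|/(2n)-O(\eta^2)\Omega$. By \eqref{eq:size}, this covers the error term in \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:items}]
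If $\beta$ yields to $T$, let $k_T(\beta)$ be the probability that a sample of $T$ meets $N[\beta]$. Spare vertices and members outside $T$ contribute $O(\eta^3)$, so $k_T(\beta)\le0.91$. Let $m_\beta=O(D_\beta)$ count the vertices of $N[\beta]$ that are members of cores to which $\beta$ yields. Summing over these cores,
\begin{equation}\label{eq:kill}
 \sum_Tk_T(\beta)|T|=O(m_\beta).
\end{equation}
They all have $|T|\ge D_\beta/K$, so the survival probability $\pi_\beta$ is at least $\exp(-O(m_\beta/D_\beta))$. In particular it is bounded away from $0$. For a soft item $\{u\}$, we have $m_\beta\le\sigma_uD_u$.

Put $x_\beta=p_\beta/2$ for soft items and $x_\beta=p_\beta$ for hard items. Let $\tilde x_\beta=x_\beta/\pi_\beta$ if $\beta$ survives, and $\tilde x_\beta=0$ otherwise. For each outcome of the samples, we apply Proposition~\ref{prop:main} to $\tilde x$ on the adjacency graph of the items. The hard items form $V_0$, the soft items $\{u\}$ with $\sigma_u\le2\eps$ form $V_+$, and the other soft items form $V_-$.

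Hypothesis (i) holds, as a clique of soft items has $\tilde x$-weight $O(\delta)$. If (ii) fails, then some set $Y$ of free vertices has $\alpha(G[Y])\le2$ and $\sum_{u\in Y}1/D_u\ge1-O(\eps)$. Let $v\in Y$ minimize $D_v$. The clique $Y\setminus N[v]$ contributes at most $\delta$ to the sum, and $|Y\cap N[v]|\le D_v$. So at least $(1-O(\sqrt\eps))D_v$ vertices $u\in Y$ have $D_u\le(1+\sqrt\eps)D_v$. They form a tight set disjoint from all cores, contradicting maximality.

For $u\in\beta$, define
\[
 h_{u\beta}=\begin{cases}
 \sqrt\eta\,D_u,&u\text{ is a member},\\
 D_u,&u\text{ is free and not special},\\
 1.03\,(1.001-\sigma_u)D_u,&u\text{ is special and $\beta$ comes from Step 2},\\
 2.06\,(1.001-\sigma_u)D_u,&u\text{ is special and $\beta$ comes from Step 1}.
 \end{cases}
\]
Let $w_u=\sum_{\beta\ni u}h_{u\beta}x_\beta$. Members have $w_u\le2\sqrt\eta$, and free vertices have $w_u\le1$. For special vertices, the latter follows from Lemma~\ref{lem:numeric}, since
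\[
 w_u=1.03\,(1.001-\sigma_u)(1+\psi_u+3\phi'_u)\le1.03\cdot0.934.
\]
Let $r_{\beta\beta'}$ be the sum of $h_{v\beta'}/h_{u\beta}$ over all $u\in\beta$ and $v\in\beta'\cap N[u]$. Then $r_{\beta\beta'}r_{\beta'\beta}\ge1$ for equal or adjacent items. With $L_\beta=\sum_{\beta'}r_{\beta\beta'}\tilde x_{\beta'}$, the proposition supplies conditional marginals at least
\[
 q_\beta=\kappa_\beta\tilde x_\beta(2-L_\beta)_+.
\]

We next bound the influence of one sample $P$ of a core $T$. An item that yields to $T$ contains no vertex of $T$. The items through any one vertex $u$ have total demand at most $2/D_u$, and their $h$-values are $O(D_u)$. Hence
\begin{equation}\label{eq:influence}
 \sum_{\substack{\beta'\text{ yields to }T\\N[\beta']\cap P\ne\emptyset}}\ \sum_{v\in\beta'}h_{v\beta'}x_{\beta'}
 =O(|N[P]\setminus T|)=\begin{cases}O(\eta^3n),&P\subseteq T,\\O(\eta n),&\text{always}.\end{cases}
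\end{equation}
Let $k_T(\beta,\beta')$ be the probability that a sample of $T$ meets both $N[\beta]$ and $N[\beta']$. By independence of the samples,
\[
 \EE[\tilde x_{\beta'}\mid\beta\text{ survives}]
 \le x_{\beta'}\prod_T\Bigl(1+\frac{k_T(\beta,\beta')}{0.09^2}\Bigr)^2
 =x_{\beta'}\Bigl(1+O\Bigl(\sum_Tk_T(\beta,\beta')\Bigr)\Bigr),
\]
where $T$ ranges over the cores to which both items yield. Together with \eqref{eq:kill} and \eqref{eq:influence}, this gives
\[
 \EE[L_\beta\mid\beta\text{ survives}]\le\sum_{u\in\beta}\frac{w(N[u])+O(\eta m_\beta)}{h_{u\beta}}.
\]

For a member $u$, \eqref{eq:blocking} gives $w(N[u])=O(\eta D_u)$, so its term is $O(\sqrt\eta)$. For a free $u$, we have $w(N[u])\le(1-\sigma_u+2\sqrt\eta\,\sigma_u)D_u$. So the conditional expectation is at most $1-\sigma_u/2$ for the soft item of a nonspecial vertex $u$. For every other item it is at most $1/1.03+O(\sqrt\eta)\le0.98$. In each of $V_+$, $V_-$ and $V_0$, it follows that $\EE q_\beta\ge p_\beta$.

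By discarding selected items at random, we make the conditional marginal of $\beta$ exactly $q'_\beta=q_\beta p_\beta/\EE q_\beta$. Then $\EE q'_\beta=p_\beta$. If $\beta$ does not yield to $T$, then $\tilde x_\beta$ is independent of $\mathbf P$, so $\EE[q'_\beta\mid\mathbf P]\le2\kappa_\beta x_\beta\le3p_\beta$.

Finally, suppose that $\beta$ blocks $T$, so that $n=O(D_\beta)$. By \eqref{eq:influence}, changing $\mathbf P$ from one subset of $T$ to another changes $L_\beta$ by $O(\eta^{5/2})$, and so changes $q'_\beta$ by $O(\eta^{5/2})p_\beta$. Since $\PP(\mathbf P\subseteq T)=1-O(\eta^3)$, we get $\EE[q'_\beta\mid\mathbf P=P]\le(1+O(\eta^2))p_\beta$ for $P\subseteq T$.
\end{proof}

\section{Tool and computational resource disclosure}

This paper was written by an AI system. No step relies on a computer calculation, and the proofs have not been formally verified.

\appendix
\section{Deferred calculations}\label{app}

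\begin{proof}[Proof of Lemma~\ref{lem:numeric}]
Call $\theta_T(u)/t_T(u)$ the \emph{share} of $T$. The shares sum to at most $\sigma_u\le1$.

A core with $\phi_{uT}>0$ has share at least $0.497$, so there are at most two such cores. If there are two, both have $t_T(u)\ge1.98$, and so $\phi_u\le0.06$. If there is just one, with $t_T(u)=t$, then $\phi_u\le1$. In this case the product of $\phi_u$ and any other share is at most
\[
 (2.01-t)(1-1/t)+\eta^2\le(\sqrt{2.01}-1)^2+\eta^2<0.18.
\]

Let $\psi^0$ be the largest value of $(1-0.49t_T(u))_+$ over the cores for which $u$ is partial, or $0$ if there are none. Then $\psi_u\le\psi^0+\phi_u/2$, so
\[
 1+\psi_u+3\phi_u\le(1+\psi^0)\prod_T(1+3.5\phi_{uT}).
\]
If $u$ is special, some factor on the right exceeds $1$. Such factors correspond to distinct cores, each of share at least $0.2$. Since $1-\sigma_u\le\prod_T(1-\text{share of }T)$, it suffices to bound the product of each such factor with one minus the corresponding share. By AM--GM,
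\begin{align*}
 (1-0.45/t)(2-0.49t)&\le2.2205-2\sqrt{0.441}<0.9,\\
 (1-1/t)(8.035-3.5t)&\le11.535-2\sqrt{28.1225}<0.929.
\end{align*}
The second bound leaves room for the $O(\eta^2)$ error in the share.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Excess coverage can be removed by deleting vertices from sets. So by duality, the least total weight is the maximum of $\sum_vc_vg_v$ over $c\in[0,1]^{V(F)}$ with $c_u+c_v\le1$ for all nonadjacent $u\ne v$. The vertices of this polytope are half-integral~\cite{NT}. Let $Q,Y,Z$ be the sets on which such a vertex $c$ equals $1,\frac12,0$. Then $Q$ is a clique, and it is completely joined to $Y$.

Put $c'_v=\max\{c_v,\frac12-10\xi\}$. Since
\[
 \sum_vc_vg_v\le\sum_vc'_vf^F_v-\Bigl(\frac12-10\xi\Bigr)\sum_v(f^F_v-g_v),
\]
it suffices to show that $\sum_vc'_vf^F_v\le1$.

Let $M=m+|Q|$. Let $\bar d_v$ and $z_v$ count the nonneighbors of $v$ in $Y$ and in $Z$. The nonneighbors of any vertex form a clique, so there are at most $\xi m$ of them. For $v\in Y$, let $a_v$ be the maximum of $\bar d_u-\bar d_v$ over the nonneighbors $u\in Y$ of $v$. Put $a_v=0$ if there is no such $u$, or if $v\in Q$. The nonneighbors in $Y$ of such a vertex $u$, together with $Q$, form a clique through $v$. Hence
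\[
 2/f^F_v\ge M+a_v-z_v\ge(1-\xi)m\qquad(v\in Q\cup Y).
\]

We claim that $\sum_{v\in Y}1/(M+a_v)\le|Y|/M$, or equivalently that $\sum_{v\in Y}a_v/(M+a_v)\ge0$. Divide the term of $v$ equally among the $\bar d_v$ nonedges at $v$ inside $Y$. A nonedge $uv$ with $j=\bar d_v-\bar d_u\ge0$ receives at least
\[
 \frac j{\bar d_u(M+j)}-\frac j{\bar d_v(M-j)}.
\]
This is nonnegative because $\bar d_u+\bar d_v\le M$, and the claim follows.

Finally, $2|Q|+|Y|=M-|Z|$ and $\sum_{v\in Q\cup Y}z_v\le\xi m|Z|$. Using $M\le(1+\xi)m$, we conclude that
\[
 \sum_vc'_vf^F_v\le1-\frac{|Z|}M+\frac{2\xi|Z|}{(1-\xi)^2m}+\frac{(1-20\xi)|Z|}{(1-\xi)m}\le1.\qedhere
\]
\end{proof}

\end{document}
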